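# Accuracy of Markov Chain Response Formulas for Deterministic Chaotic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of a chaotic system to forcing can be estimated from a Markov chain on boxes, with the forcing represented by finite differences. Existing convergence theorems for the response of such chains assume smoothing noise and concern the first order. Here we treat expanding maps without noise, at all orders. For circle maps, and the transition matrix that an unperturbed trajectory generates on $N$ boxes, the error in the $k$th response coefficient is at most $N^{k-5/2}$ in root mean square over $N$, up to logarithms. The exponent is optimal for every $k\ge1$. Thus the quadratic response converges for most $N$, whereas the cubic response can diverge. For the classical Ulam matrix the bound is $N^{k-3/2}$, which gives convergence of the linear response for most $N$. Convergence at these critical orders holds along all $N$ if the circle map is not smoothly conjugate to a linear one, and outside a sparse set of $N$ in any dimension.

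## I. INTRODUCTION

Response theory describes how the long-term statistics of a system change when its dynamics are modified. In applications these statistics are known only at finite resolution, so one needs to know how much of the response survives coarse-graining.

We study this question in the following setting. Let $T$ be a $C^\infty$ map of the torus $X=\mathbb R^d/\mathbb Z^d$ with
$$\sup_x\|DT(x)^{-1}\|=\lambda^{-1}<1,$$
in the operator norm induced by the maximum norm. For $d=1$ this covers every smooth map with $|T'|>1$. Given finitely many smooth vector fields $\mathbf G_i$, let $T_\epsilon$ be $T$ followed by the time-one flow of $\sum_i\epsilon_i\mathbf G_i$. For small $\epsilon$, the map $T_\epsilon$ has a unique invariant density $\rho_\epsilon>0$, which is smooth in $(\epsilon,x)$ [1–3]. We write $\rho_\alpha$ for its Taylor coefficients in $\epsilon$, and $\rho=\rho_0$. The *response coefficients* of order $k$ of an observable $\mathcal J$ are the numbers $\int\mathcal J\rho_\alpha$ with $|\alpha|=k$.

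### A. Transfer Operators and Transition Matrices

Let $\mathcal L$ be the transfer operator of $T$. The transfer operator of $T_\epsilon$ is $\exp(\sum_i\epsilon_i\mathcal B_i)\mathcal L$, where $\mathcal B_if=-\nabla\cdot(\mathbf G_if)$.

Put $h=1/N$ and $B=[-\frac12,\frac12)^d$, and divide $X$ into the boxes $B_x=x+hB$, $x\in h\mathbb Z^d/\mathbb Z^d$. We identify vectors with step functions and denote by $P$ the operator that averages over each box. A smooth positive reference density $\eta$ defines the stochastic matrix
$$\mathcal M_{x,y}=\frac{\int_{B_y\cap T^{-1}B_x}\eta}{\int_{B_y}\eta},\qquad\text{that is,}\qquad \mathcal Mv=P\mathcal L(\omega v),\quad \omega=\frac{\eta}{P\eta}.$$
The choice $\eta=1$ is Ulam's method [4]. By the ergodic theorem, $\eta=\rho$ gives the limit of the transition frequencies of a long typical trajectory.

#### *Response of the projected operator*

Perturbation series for finite chains go back to Schweitzer [5] and were connected with response theory in Refs. [6,7]. Santos Gutiérrez and Lucarini [8] proposed combining the unperturbed transition matrix with finite-difference approximations of the $\mathcal B_i$, so that one unforced integration predicts the response at all orders. They bounded the radius of convergence of the series at fixed resolution and tested the method numerically. They did not prove that its coefficients approach the true ones as $N\to\infty$.

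The closest result on that question is due to Galatolo, Lucarini and Nisoli [9]. They prove convergence of the linear response of Ulam discretisations, also for nonautonomous systems, when the transfer operator is regularising, as it is under smooth noise. For deterministic expanding maps, rigorous computations of response use other approximations, such as smooth interpolation [10] or periodic orbits [11]. See Ref. [12] for spectral discretisations.

The difficulty with boxes is as follows. The general $L^1$ estimate for Ulam's method is $O(h\log N)$ [13,14], and each finite difference can amplify an error by $1/h$. Stability estimates therefore give no convergence for the linear response when $\eta=1$, or for the quadratic response when $\eta=\rho$. We show that the error is a superposition of waves on the scale of the grid, and that observables average these waves out. On the circle this gains a factor $N^{-1/2}$ at every order, and no larger power can be gained in general.

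Section II states the result and derives a recursion for the error. Section III analyses the waves and proves the upper and lower bounds. Section IV discusses the scope of the result.

## II. PERTURBATIONS OF THE TRANSITION MATRIX

As in Ref. [8], a field $\mathbf G=(G^1,\dots,G^d)$ is represented by the centred-difference *perturbation matrix*
$$(mv)(x)=-\sum_{j=1}^d\frac{(G^jv)(x+h\mathbf e_j)-(G^jv)(x-h\mathbf e_j)}{2h},$$
whose columns sum to zero. The counterpart of the perturbed transfer operator is $\exp(\sum_i\epsilon_im_i)\mathcal M$. Its entries need not be non-negative. For large $N$, however, Proposition II.2 shows that it has a unique fixed vector of integral one, analytic near $\epsilon=0$. Let $\mathbf u_\alpha$ be the Taylor coefficients of this vector.

Fix a bounded observable $\mathcal J$ of bounded variation. We define the error and its root mean square over resolutions by
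$$E_\alpha(N)=\int_X\mathcal J\,(\mathbf u_\alpha-\rho_\alpha),\qquad \langle E\rangle_{N_0}=\Big(\frac1{N_0}\sum_{N_0\le N<2N_0}|E(N)|^2\Big)^{1/2}.$$
We call a circle map *nonlinear* if it is not $C^1$-conjugate to $x\mapsto(\deg T)x$. This holds whenever some orbit of period $n$ has a multiplier other than $(\deg T)^n$, which is an open and dense condition.

**Theorem II.1.** *Let $\nu=2$ if $\eta=\rho$, and $\nu=1$ otherwise. Let $k=|\alpha|\ge\nu-1$. For large $N$ and $N_0$, the following hold with constants independent of the resolution.*

*(a) If $d=1$, then $\langle E_\alpha\rangle_{N_0}\le CN_0^{k-\nu-1/2}(\log N_0)^c$.*

*(b) In any dimension, $\langle E_\alpha\rangle_{N_0}\le CN_0^{k-\nu-\gamma}$ for some $\gamma>0$. Any prescribed $\gamma<1/2$ is attained when $T$ is replaced by a sufficiently high iterate.*

*(c) If $d=1$ and $T$ is nonlinear, then $|E_\alpha(N)|\le CN^{k-\nu-\gamma}$ for some $\gamma>0$ and every large $N$.*

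*(d) For $T(x)=3x$ and $\eta=\rho=1$, there are two trigonometric fields and a trigonometric observable such that, for every $k\ge1$,*
$$|E_{(k-1,1)}(N)|\sim\frac{\sigma^{k-1}}{2(k-1)!}\,N^{k-2}\quad\text{along }N=3^n-1,\qquad \sigma=\sum_{l\ge1}\sin\frac{2\pi}{3^l}>0.$$

At the critical order $k=\nu$, part (b) and Chebyshev's inequality give $|E_\alpha(N)|\le N_0^{-\gamma/2}$ for all but $O(N_0^{1-\gamma})$ values of $N\in[N_0,2N_0)$. Part (d) shows that exceptional values do occur, and that nonlinearity cannot be dropped from (c). Since $\langle E\rangle_{N_0}\ge N_0^{-1/2}|E(N_0)|$, it also shows that the exponent $k-5/2$ in (a) is optimal.

For the upper bounds it is enough to treat one field. Indeed, by polarisation, $E_\alpha$ is a fixed linear combination of errors of order $k$ for finitely many fields $\sum_it_i\mathbf G_i$. Expanding $e^{-\epsilon\mathcal B}\rho_\epsilon=\mathcal L\rho_\epsilon$ and its discrete counterpart, with $\mu_j=(-1)^{j+1}/j!$, gives
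$$(1-\mathcal L)\rho_k=\sum_{j=1}^k\mu_j\mathcal B^j\rho_{k-j},\qquad(1-\mathcal M)\mathbf u_k=\sum_{j=1}^k\mu_jm^j\mathbf u_{k-j}.\tag{1}$$
The proofs of (a)–(c) do not use the values of the $\mu_j$. Taking $\mu_j=0$ for $j\ge2$, they also compare the coefficients $((1-\mathcal M)^{-1}m)^k\mathbf u_0$ of the additive scheme $\mathcal M+\epsilon m$ of Ref. [8] with $((1-\mathcal L)^{-1}\mathcal B)^k\rho$.

Below, $C$ may depend on $T,\mathbf G,\eta,\mathcal J$ and $k$, while $c$ depends only on $k$ and $d$.

### A. Invertibility of $1-\mathcal M$ at All Fine Resolutions

We first recall the stability argument of Keller and Liverani [14]. Let $\operatorname{Var}f$ be the sum of the total variations of the measures $\partial_jf$, and let $\|f\|_{BV}=\operatorname{Var}f+\|f\|_1$. For $f\in BV$ and step functions $v$ we have the standard inequalities
$$\operatorname{Var}Pf\le\operatorname{Var}f,\qquad\|Pf-f\|_1\le Ch\operatorname{Var}f,$$
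$$h\|v\|_{BV}\le C\|v\|_1,\qquad\|mv\|_1\le C\|v\|_{BV}.\tag{2}$$
Differentiating $\mathcal Lf$ gives $\operatorname{Var}\mathcal Lf\le\lambda^{-1}\operatorname{Var}f+C\|f\|_1$. The spectral gap of $\mathcal L$ on $C^1$ [2], together with mollification, gives $\theta_0<1$ such that
$$\|\mathcal L^nf\|_1\le C\theta_0^n\|f\|_{BV}\qquad\text{whenever }\textstyle\int f=0.\tag{3}$$

Inside each box, $\omega-1=O(h)$ and $\nabla\omega=O(1)$. Hence $\operatorname{Var}((\omega-1)v)\le C\|v\|_1$. Since $\mathcal M$ contracts $L^1$, it follows that
$$\|\mathcal M^nv\|_{BV}\le\lambda^{-n}\|v\|_{BV}+C\|v\|_1,\qquad\|(\mathcal M-\mathcal L)v\|_1\le Ch\|v\|_{BV}.\tag{4}$$
If $\int v=0$, telescoping $\mathcal M^n-\mathcal L^n$ gives $\|\mathcal M^nv\|_1\le C(\theta_0^n+nh)\|v\|_{BV}$. Therefore
$$\|\mathcal M^{2n}v\|_{BV}\le C(\lambda^{-n}+\theta_0^n+nh)\|v\|_{BV}.$$
Set $\theta=\max(\theta_0,\lambda^{-1})^{1/3}$. The factor on the right is at most $\theta^{2n}$ for one large $n$ and all small $h$. Iterating, we obtain the following.

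**Proposition II.2.** *For large $N$ and step functions $v$ of zero mean, $\|\mathcal M^nv\|_{BV}\le C\theta^n\|v\|_{BV}$. Consequently, $\mathcal Z=\sum_{n\ge0}\mathcal M^n$ and $\mathcal Z_p=\sum_{0\le n<p}\mathcal M^n$ satisfy*
$$h\|\mathcal Zv\|_{BV}\le C\|v\|_1,\qquad h\|(\mathcal Z-\mathcal Z_p)v\|_{BV}\le C\theta^p\|v\|_1,\qquad\|\mathcal Zv\|_1\le C\log N\,\|v\|_1.\tag{5}$$

### B. The Error at Order $k$

Let $r_k=\mathbf u_k-P\rho_k$, which has zero mean. By Eq. (1),
$$(1-\mathcal M)r_k=D_k+\sum_{j=1}^k\mu_jm^jr_{k-j},\tag{6}$$
where
$$D_k=P\mathcal L(\omega P\rho_k-\rho_k)+\sum_{j=1}^k\mu_j(m^jP-P\mathcal B^j)\rho_{k-j}.$$
The last sum is $O(h^2)$, because box averages and centred differences of smooth functions are second-order accurate in every $C^r$ norm. Let $s(t)\in B$ be the representative of $t$ modulo $\mathbb Z^d$. For smooth $f$, Taylor's formula gives, uniformly,
$$\omega Pf-f=-h\,\eta\nabla(f/\eta)\cdot s(Nx)+O(h^2).$$
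Thus $D_k=O(h)$. If $\eta=\rho$, then $\omega P\rho=\rho$ and $r_0=0$. This is why a trajectory gains one order over Ulam's choice.

We rescale by setting $f_k=h^{k-\nu}(1-\mathcal M)r_k$. Then $f_k=0$ for $k<\nu-1$. With $\mathbf H=\eta\nabla(\rho_{\nu-1}/\eta)$,
$$f_{\nu-1}=-P\mathcal L\big(\mathbf H\cdot s(Nx)\big)+O(h),\qquad f_k=\sum_{j=1}^k\mu_j(hm)^j\mathcal Zf_{k-j}+O(h)\quad(k\ge\nu).\tag{7}$$
Moreover, $\int\mathcal J\,(1-P)\rho_k=\int(1-P)\mathcal J\cdot(1-P)\rho_k=O(h^2)$. Hence
$$E_k(N)=N^{k-\nu}\int\mathcal J\,\mathcal Zf_k+O(h^2).\tag{8}$$
Eqs. (2), (5) and (7) give $\|f_k\|_1\le C$, and so $E_k=O(N^{k-\nu}\log N)$. This is the bound that stability alone provides. Theorem II.1 requires cancellation in the integral in Eq. (8).

#### *Wider stencils*

Eq. (6) also shows how to modify the scheme when high orders are wanted. Replace $m$ by a centred difference of order $2r$, whose step $\Delta\asymp h^{1/(2r)}$ is a multiple of $h$. Then $D_k=O(h)$ still holds, and $\|mv\|_1\le C\Delta^{-1}\|v\|_1$. Induction in Eq. (6), using the last bound in Eq. (5), gives the following.

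**Proposition II.3.** *With this stencil, $\|\mathbf u_k-\rho_k\|_1\le Ch^{1-k/(2r)}(\log N)^{k+1}$ for all large $N$, in any dimension. In particular, all orders $k<2r$ converge.*

From now on, $m$ is the original matrix.

## III. LINK TO THE DETERMINISTIC DYNAMICS

The transfer operator moves the local frequency $\xi$ of an oscillation to $DT^{-\top}\xi$, as in the semiclassical analysis of expanding maps [15]. The grid adds to each frequency its aliases $\xi+q$, $q\in\mathbb Z^d$. We must follow both effects for a number of steps of order $\log N$.

### A. Waves on the Grid

Fix $N_0$ and a cutoff $2\le K\le N_0$, and let $N_0\le N<2N_0$. Let $0\le\chi\le1$ be smooth, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $e(t)=e^{2\pi it}$ and
$$S(\xi)=\prod_j\frac{\sin\pi\xi_j}{\pi\xi_j},\quad W(\xi)=\prod_j(1+\xi_j^2)^{-1/2},\quad S_K=S\,\chi\Big(\frac\cdot K\Big),\quad W_K=W\chi\Big(\frac\cdot{2K}\Big).$$
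Then $|S|+|\nabla S|\le CW\le C/(1+|\xi|)$, $|S_K|+|\nabla S_K|\le CW_K$ and $|\nabla W_K|\le CW_{2K}$. For $A=DT(x)$, uniformly in $x$ and $\xi$,
$$\sum_qW_K(\xi+q)\le C(\log K)^d,\qquad\sum_{|\xi+q|\ge R}W(\xi+q)\,W\big(A^{-\top}(\xi+q)\big)\le\frac C{1+R}.\tag{9}$$
To see this, note that bounded translations change $W$ by bounded factors, so the sums can be compared with integrals. The second bound then follows from Cauchy–Schwarz and $\int_{|\xi|\ge R}W^2\le C/(1+R)$.

We lift $T$ to a diffeomorphism of $\mathbb R^d$, where $\mathcal La=(a/|\det DT|)\circ T^{-1}$. This action commutes with the periodisation $\operatorname{Per}a=\sum_{n\in\mathbb Z^d}a(\cdot+n)$.

A *wave* is a pair $(a,\psi)$ of smooth functions on $\mathbb R^d$, with $a$ compactly supported and $\psi$ real. **Waves may depend on $N_0$ and $K$, but never on $N$.** For a finite list $\mathbf w$ of waves, let $V\mathbf w$ be the step function that equals $\operatorname{Per}\sum a\,e(N\psi)$ at the box centres. Put
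$$\|\mathbf w\|=\sup\operatorname{Per}\sum_{(a,\psi)\in\mathbf w}\big(|a|+|\nabla a|+|a||\nabla^2\psi|\big).$$
Hessians are measured as bilinear forms for the maximum norm.

We use two elementary formulas. If $|x'-x|\le\delta$ and $x_t=x+t(x'-x)$, then
$$\Big|a(x')e(N\psi(x'))-a(x)e\big(N\psi(x)+N\nabla\psi(x)\cdot(x'-x)\big)\Big|\le C\int_0^1\big(\delta|\nabla a|+N\delta^2|a||\nabla^2\psi|\big)(x_t)\,dt.\tag{10}$$
This follows by differentiating $a(x_t)\,e(N\psi(x_t)+N\nabla\psi(x_t)\cdot(x'-x_t))$ in $t$. The second formula is the Fourier series
$$e(-\xi\cdot s(t))=\sum_{q\in\mathbb Z^d}S(\xi+q)\,e(q\cdot t),\tag{11}$$
which converges locally in $L^2$.

We now apply $\mathcal M$ to a wave. Let $y\in h\mathbb Z^d$, $x=T^{-1}y$, $A=DT(x)$ and $\xi=\nabla\psi(x)$. The contribution at $y$ is an average over $z\in B$. Its integrand is $\omega/|\det DT|$ at $T^{-1}(y+hz)$, multiplied by $a\,e(N\psi)$ at the centre of the box containing that point.

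We have $T^{-1}(y+hz)=x+hA^{-1}z+O(h^2)$. Dropping the remainder changes the box only for a set of $z$ of measure $O(h)$. We may also replace the weight by $|\det A|^{-1}$, and apply Eq. (10) with $\delta=Ch$. By Eq. (11), what remains is
$$\frac{a(x)e(N\psi(x))}{|\det A|}\int_Be\big(\xi\cdot A^{-1}z-\xi\cdot s(Nx+A^{-1}z)\big)\,dz$$
$$=\frac{a(x)}{|\det A|}\sum_qS(\xi+q)\,S\big(A^{-\top}(\xi+q)\big)\,e\big(N(\psi(x)+q\cdot x)\big).$$
After summing over waves and periodising, these replacements cost $O(h\|\mathbf w\|)$. By Eq. (9), replacing the first factor $S$ by $S_K$ costs $O(\|\mathbf w\|/K)$.

Accordingly, let $\mathsf M\mathbf w$ be obtained by replacing each $(a,\psi)$ by the waves
$$\big(a_qS(\nabla\psi_q),\ \psi_q\big),\qquad\psi_q=(\psi+q\cdot x)\circ T^{-1},\qquad a_q=\mathcal L\big(aS_K(\nabla\psi+q)\big).\tag{12}$$
Only finitely many of them are non-zero. Since $\|DT^{-1}\|\le1$,
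$$|\nabla^2\psi_q|\le|\nabla^2\psi|\circ T^{-1}+C|\nabla\psi_q|.\tag{13}$$

By Eq. (10), $hm$ acts up to $O(h\|\mathbf w\|)$ by multiplying each amplitude by $-i\sum_jG^j\sin(2\pi\partial_j\psi)$. We call the resulting list $\mathsf m\mathbf w$. Clearly $\|\mathsf m\mathbf w\|\le C\|\mathbf w\|$.

Finally, the $j$th component of $s(t)$ is $\sum_{l\ne0}\hat s_le(lt_j)$, with $|\hat s_l|=1/(2\pi|l|)$. Choose $\varphi\in C_c^\infty$ with $\operatorname{Per}\varphi=1$. The calculation above, with this series in place of Eq. (11), represents $f_{\nu-1}$ by the list $\mathbf w_0$ of waves
$$\big(a^\circ S(\nabla\psi^\circ),\ \psi^\circ\big),\qquad\psi^\circ=l\,(T^{-1})^j,\qquad a^\circ=-\hat s_l\,\mathcal L(\varphi H^j),\tag{14}$$
where $1\le j\le d$, $0<|l|\le K$, and $(T^{-1})^j$ is the $j$th component of $T^{-1}$. Here $|\nabla\psi^\circ|\asymp|l|$ and $|\nabla^2\psi^\circ|\le C|l|$. The amplitudes are therefore $O(l^{-2})$, and each wave contributes $O(1/|l|)$ to the norm. In summary:

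**Proposition III.1.** *We have $\|\mathbf w_0\|\le C\log K$ and $\|f_{\nu-1}-V\mathbf w_0\|_1\le C/K$. For every list $\mathbf w$,*
$$\|\mathcal MV\mathbf w-V\mathsf M\mathbf w\|_1+\|hmV\mathbf w-V\mathsf m\mathbf w\|_1\le C\|\mathbf w\|/K.$$

### B. Growth of the Aliases

Given $x_0$, $\xi_0$ and $q_1,q_2,\dots\in\mathbb Z^d$, put $x_j=T^jx_0$ and $\xi_j=DT(x_{j-1})^{-\top}(\xi_{j-1}+q_j)$. The total weight of the aliases is measured by
$$\Lambda_n=\max_{0\le n'\le n}\ \sup_{x_0,\xi_0}\ \sum_{q_1,\dots,q_{n'}}\ \prod_{j=1}^{n'}\big|S(\xi_{j-1}+q_j)\,S(\xi_j)\big|.$$
We have $|S(A^{-\top}\xi)|\le C_d\min(1,\|A\|/|\xi|)$. Applying the first bound in Eq. (9) on dyadic shells gives
$$\Lambda_n\le\Gamma^n,\qquad\Gamma=C_d\,(1+\log\sup\|DT\|)^d,\tag{15}$$
with $C_d\ge1$ depending only on $d$.

On the circle the growth is only linear, and this is what yields the optimal exponent. For real $|A|\ge1$, put $\zeta_q=(\xi+q)/A$ and $t_q=|S(\xi+q)S(\zeta_q)|$. Parseval's identity on $[-\frac12,\frac12]$ for $e(-\xi t)\mathbf 1_{|t|\le1/(2|A|)}$ reads $\sum_qS(\zeta_q)^2=|A|$. This gives the conservation law
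$$\sum_qt_q|\sin\pi\zeta_q|=\frac{|\sin\pi\xi|}{|A|}\sum_qS(\zeta_q)^2=|\sin\pi\xi|.\tag{16}$$
The term with $\xi+q\in[-\frac12,\frac12)$ has $t_q\le1$. Every other term has $t_q\le|A||\sin\pi\xi|/(\xi+q)^2$. Hence $\sum_qt_q\le1+C|\sin\pi\xi|$.

By Eq. (16), the weighted sum of $|\sin\pi\xi_j|$ over any generation is at most $1$. Each generation therefore increases the total weight by at most $C$, and
$$\Lambda_n\le1+Cn\qquad(d=1).\tag{17}$$

**Proposition III.2.** $\|\mathsf M^n\mathbf w\|\le C(n+1)^2\Lambda_n^3(\log K)^2\|\mathbf w\|$.

*Proof.* Consider a descendant of $(a,\psi)$ at $y=x_n$, and put $\xi_0=\nabla\psi(x_0)$. Its amplitude is
$$a(x_0)\,J(y)\prod_{j=1}^nS_K(\xi_{j-1}+q_j)S(\xi_j),\qquad J=|\det DT^{-n}|.$$
We have $|\nabla J|\le CJ$ by bounded distortion, and $\|\partial x_j/\partial y\|\le1$. By Eq. (13), the Hessian of the $j$th phase at $x_j$ is at most $|\nabla^2\psi(x_0)|+C\sum_{1\le i\le j}|\xi_i|$. This also bounds $\partial\xi_j/\partial y$, up to a constant.

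By the product rule, the contribution of this descendant to the norm is at most
$$CJ(y)\,\big(|a|+|\nabla a|+|a||\nabla^2\psi|\big)(x_0)$$
times a sum of $O((n+1)^2)$ products. Each product is obtained from the one defining $\Lambda_n$ by replacing at most two factors by $W_K(\xi_{j-1}+q_j)W(\xi_j)(1+|\xi_j|)$.

Sum over $q_n,\dots,q_1$ in this order. A replaced factor contributes at most $C\log K$, by Eq. (9) on dyadic shells. There are at most three blocks of unchanged factors, each contributing at most $\Lambda_n$. Summing over waves and periodising leaves a factor $\|\mathbf w\|\sup\mathcal L^n1$, and $\mathcal L^n1\le\rho/\min\rho$. ∎

### C. Averaging over the Resolution

A wave does not oscillate where its phase is stationary, so we need amplitudes that vanish there. An *oscillatory sum of size $Q$* is a function $F_N=\operatorname{Per}\sum b\,e(N\psi)$, formed from finitely many waves, with the following properties. Each wave has a compactly supported Lipschitz majorant $\bar a\ge0$ with $|b|\le\bar a\min(1,|\nabla\psi|)$, and
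$$\sum\int_{\mathbb R^d}\Big(\bar a+|\nabla\bar a|+\frac{\bar a|\nabla^2\psi|}{1+|\nabla\psi|}\Big)\le Q,\qquad\sum\int_{\mathbb R^d}\big(|\nabla b|+|b||\nabla^2\psi|\big)\le KQ.\tag{18}$$

**Proposition III.3.** *Each of $V\mathsf m\mathbf w$ and $(\mathcal M-\mathcal L)V\mathbf w$ lies within $Q/K$ in $L^1$ of an oscillatory sum of size $Q=C(\log K)^c\|\mathbf w\|$. The same holds for $V\mathbf w_0$, with $Q=C(\log K)^c$.*

*Proof.* Define
$$U\mathbf w=\operatorname{Per}\sum_{(a,\psi)}\sum_qaS_K(\nabla\psi+q)\,e\big(N(\psi+q\cdot x)\big).$$
After multiplication by $e(\xi\cdot t)$, the left side of Eq. (11) is a step function of modulus one. Replacing $S$ by $S_K$ convolves it with a Schwartz kernel of integral one and width $1/K$. The change is at most $C(1+K\operatorname{dist}(t,\partial B+\mathbb Z^d))^{-2}$, uniformly in $\xi$, and this bound has mean $O(1/K)$. Together with Eq. (10), this gives
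$$\|V\mathbf w-U\mathbf w\|_1\le C\|\mathbf w\|/K.$$
By Propositions III.1 and III.2, it remains to check that $U\mathsf m\mathbf w$, $U\mathsf M\mathbf w-\mathcal LU\mathbf w$ and $U\mathbf w_0$ are oscillatory sums of the stated size.

For $U\mathsf m\mathbf w$, we have $|\sin2\pi\partial_j\psi|\le C\min(1,|\nabla\psi+q|)$. We take $\bar a=C|a|W_K(\nabla\psi+q)$, and Eq. (18) follows from Eq. (9).

The sum $U\mathsf M\mathbf w-\mathcal LU\mathbf w$ has phases $\psi_q+q'\cdot x$ and amplitudes
$$b=a_q\big[S(\nabla\psi_q)\,S_K(\nabla\psi_q+q')-\mathbf 1_{q'=0}\big].$$
For $q'=0$, the bracket is Lipschitz in $\nabla\psi_q$ and vanishes at $0$, so we take $\bar a=C|a_q|$. For $q'\ne0$ we have $S(-q')=0$, and hence $|S(\xi)|\le CW(\xi)\min(1,|\xi+q'|)$. We then take $\bar a=C|a_q|W(\nabla\psi_q)W_K(\nabla\psi_q+q')$. Eqs. (9), (12) and (13) give
$$\sum_{(a,\psi)}\sum_q\int\Big(|a_q|+|\nabla a_q|+\frac{|a_q||\nabla^2\psi_q|}{1+|\nabla\psi_q|}\Big)\le C(\log K)^d\|\mathbf w\|.$$
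The first bound in Eq. (18) follows, because $W(\xi)\le C/(1+|\xi|)$ and the sum over $q'$ costs $C(\log K)^d$. The second follows because $|\nabla\psi_q|\le CK$ on the support of $a_q$.

For $U\mathbf w_0$ we take $\bar a=C|a^\circ|W(\nabla\psi^\circ)W_K(\nabla\psi^\circ+q')$ and argue in the same way from Eq. (14). This majorant also works for $q'=0$, since $|\nabla\psi^\circ|$ is bounded below. ∎

**Proposition III.4.** *If $F_N$ is an oscillatory sum of size $Q$, and $g$ is bounded and independent of $N$, then*
$$\Big\langle\int_XgF_N\Big\rangle_{N_0}\le C\|g\|_\infty\,Q\,N_0^{-1/2}.$$

*Proof.* Assume $\|g\|_\infty\le1$ and absorb $g$ into $b$, which is then only measurable. Split $b$ into $d$ pieces according to which $|\partial_j\psi|$ is largest. By Minkowski's inequality, it is enough to consider the $j$th piece of one wave, on one line parallel to $\mathbf e_j$. We must bound the $\ell^2(\mathbb Z)$ norm of $N\mapsto\int b\,e(N\psi)$ by $CQ_1$, where $Q_1$ is the first integral in Eq. (18) taken along that line.

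Primes denote $\partial_j$. Put $w=\bar a|\psi'|/(1+|\nabla\psi|^2)$. Then
$$|b|^2\le C\bar aw|\psi'|,\qquad\int\big(|w'|+w|\psi'|\big)\le CQ_1.$$
Since $b=0$ where $\psi'=0$, the integrals in question are the Fourier coefficients of $\Phi(t)=\sum_{x\in X_t}b(x)/|\psi'(x)|$, where $X_t=\{x:\psi(x)\equiv t\bmod1\}$. For almost every $t$, this set is discrete and contains no critical point. By Cauchy–Schwarz,
$$|\Phi(t)|^2\le C\sum_{X_t}\frac{\bar a}{|\psi'|}\ \sum_{X_t}w.$$

Let $x<x'$ be consecutive points of $X_t$. Either $\psi'$, and with it $w$, vanishes somewhere between them, or $\int_x^{x'}|\psi'|\ge1$. In both cases $w(x)\le\int_x^{x'}(|w'|+w|\psi'|)$. For a last point the same holds with $x'=\infty$, by compact support. Thus $\sum_{X_t}w\le CQ_1$.

The integral of the other factor over $t\in[0,1]$ is at most $\int\bar a\le Q_1$. Parseval's identity completes the proof. ∎

#### *Proof of parts (a) and (b)*

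Fix $p\ge1$. Define $\tilde f_k=f_k$ for $k\le\nu-1$, and $\tilde f_k=\sum_j\mu_j(hm)^j\mathcal Z_p\tilde f_{k-j}$ for $k\ge\nu$. These functions have zero mean. Induction with Eqs. (2), (5) and (7) gives $\|f_k-\tilde f_k\|_1\le C(h+\theta^p)$. Eqs. (4) and (5) then give
$$\|(\mathcal M-\mathcal L)(\mathcal Zf_k-\mathcal Z_p\tilde f_k)\|_1\le C(h+\theta^p).$$

Both $\tilde f_k$ and $\mathcal Z_p\tilde f_k$ are obtained from $f_{\nu-1}$ by linear combinations and boundedly many applications of $hm$ and $\mathcal Z_p$. Put
$$Q=C(p\,\Lambda_p\log N_0)^c.$$
Since $\mathcal M$ contracts $L^1$, the one-step errors of Proposition III.1 add up. By Proposition III.2, each of the two functions is therefore within $Q/K$ of some $V\mathbf w$ with $\|\mathbf w\|\le Q$. For $\tilde f_k$ the list is $\mathbf w_0$ if $k=\nu-1$, and has the form $\mathsf m\mathbf w'$, with $\|\mathbf w'\|\le Q$, otherwise. After enlarging $C$ and $c$, Proposition III.3 provides an oscillatory sum $F_N$ of size $Q$ with
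$$\|f_k+(\mathcal M-\mathcal L)\mathcal Zf_k-F_N\|_1\le C(\theta^p+Q/K).$$

Now $f_k+(\mathcal M-\mathcal L)\mathcal Zf_k=(1-\mathcal L)\mathcal Zf_k$. Also $\|\mathcal Zf_k\|_{BV}\le CN$, so Eq. (3) gives $\|\mathcal L^\ell\mathcal Zf_k\|_1\le h$ for $\ell=\lceil C\log N_0\rceil$. Using $1=\mathcal L^\ell+\sum_{l<\ell}\mathcal L^l(1-\mathcal L)$, we obtain
$$\int\mathcal J\,\mathcal Zf_k=\sum_{l=0}^{\ell-1}\int(\mathcal J\circ T^l)\,F_N+O\big(\ell\,(\theta^p+Q/K)\big).\tag{19}$$
The functions $\mathcal J\circ T^l$ are uniformly bounded and independent of $N$. With $K=N_0$, Proposition III.4 and Eq. (8) give
$$\langle E_k\rangle_{N_0}\le CN_0^{k-\nu}\log N_0\,\Big(\theta^p+(p\,\Lambda_p\log N_0)^cN_0^{-1/2}\Big).$$

For $d=1$, take $p=\lceil\log N_0/\log(1/\theta)\rceil$ and use Eq. (17). This proves (a).

In general, use Eq. (15) and take $p=\lceil\log N_0/(2\log(\Gamma^c/\theta))\rceil$. This gives the bound in (b) for every
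$$\gamma<\frac12\,\frac{\log(1/\theta)}{\log(1/\theta)+c\log\Gamma}.$$
When $T$ is replaced by $T^n$, we can replace $\theta$ by $\theta^n$, while $\log\Gamma=O(\log n)$. The right side then tends to $1/2$, which completes (b). ∎

### D. Nonlinear Circle Maps

For a nonlinear map, distortion can replace the average over $N$. The method of this subsection is a known one. It combines Dolgopyat's non-integrability condition [16] with the comparison of pairs of inverse branches used to prove Fourier decay [17,18]. We derive the local estimate that we need. Let $\lambda_+=\max|T'|$.

#### *Non-concentration of the distortion*

For a branch $\tau(y)=T^{-n}(y+j)$, put
$$\kappa_\tau=\tau''/\tau',\qquad \pi_\tau=|\tau'|\,(\rho\circ\tau)/\rho.$$
Both depend only on $j$ modulo $(\deg T)^n$. The weights $\pi_\tau(y)$ are the law of $n$ steps of a backward Markov chain whose transition probabilities are bounded below. The identity
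$$\kappa_{\tilde\tau\circ\tau}=\kappa_\tau+\tau'\,\kappa_{\tilde\tau}\circ\tau\tag{20}$$
shows that $\kappa_\tau$ and $\kappa_\tau'$ are uniformly bounded. It also shows that $\kappa_\tau(y)$ converges at rate $\lambda^{-n}$ along every backward orbit. The diameter of the set of limits is a continuous function of $y$.

Suppose this diameter vanishes at one point. By Eq. (20) it vanishes at all preimages of that point, which are dense, and hence everywhere. The unique limit $\kappa$ is then continuous and periodic, and satisfies $T'\,\kappa\circ T=\kappa-T''/T'$. Integration gives $(\deg T-1)\int\kappa=0$, so $\kappa=u'$ for a periodic function $u$. Then $e^{u\circ T}T'/e^u$ is constant. A normalised primitive of $e^u$ thus conjugates $T$ to an affine map, contrary to nonlinearity.

The diameter is therefore bounded below. Consequently there are $n_0$ and $\delta_0>0$ with the following property. For every $y$ and every interval $J$ with $|J|\le\delta_0$, some branch of order $n_0$ and all its continuations have $\kappa_\tau(y)\notin J$.

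By Eq. (20), conditioning on $in_0$ backward steps replaces $J$ by an interval of length at most $\lambda_+^{in_0}|J|$. As long as this length is at most $\delta_0$, the next $n_0$ steps exclude a fixed proportion of the remaining probability. Hence, for some $\beta_0>0$, the branches of order $n$ satisfy
$$\sum_{\tau:\ \kappa_\tau(y)\in J}\pi_\tau(y)\le C\big(|J|+\lambda_+^{-n}\big)^{\beta_0}.\tag{21}$$

**Proposition III.5.** *If $T$ is nonlinear, there is $\beta\in(0,1]$ such that, for all $l\ge0$, $\zeta\in\mathbb R$ and intervals $I$ with $|I|\le1$,*
$$\Big|\int_I\mathcal J(T^lx)\,e(\zeta x)\,dx\Big|\le C|I|\,(1+|\zeta||I|)^{-\beta}.$$

*Proof.* We may assume that $R=|\zeta||I|$ is large. Let $n_I$ be the first time at which $|T^{n_I}I|\ge1$. By bounded distortion, $|(T^{n_I})'|\asymp1/|I|$ on $I$. Let $n$ be the largest integer with $\lambda_+^n\le R^{1/4}$.

If $l\le n_I+n$, the variation of $\mathcal J\circ T^l$ on $I$ is $O(\lambda_+^n)$. Integration by parts gives the bound $C|I|R^{-3/4}$.

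Suppose that $l>n_I+n$. Consider the maps $g_j=T^{-n_I}\circ\tau_j$, with $\tau_j(y)=T^{-n}(y+j)$, for which $g_j([0,1])\subset I$. Their images cover $I$ up to length $C|I|\lambda^{-n}$. Each class of $j$ modulo $(\deg T)^n$ occurs at most $\lambda_++1$ times. Moreover,
$$|g_j'|\asymp|I|\,\pi_{\tau_j},\qquad g_j''/g_j'=\kappa_{\tau_j}+O(\lambda^{-n}).$$
The function $\mathcal J(T^lg_j(y))$ does not depend on $j$. By Cauchy–Schwarz, the squared modulus of the integral over the covered part is at most
$$C\sum_{i,j}\Big|\int_0^1g_i'g_j'\,e(\phi_{ij})\,dy\Big|,\qquad\phi_{ij}=\zeta(g_i-g_j).$$
Let $\Theta=\log(g_i'/g_j')$, whose first two derivatives are uniformly bounded. We split each integral with the cutoff $\chi(R^{1/4}\Theta)$. There are three contributions.

1. Where $|\Theta|\ge R^{-1/4}$, we have $|\phi_{ij}'|\ge C^{-1}R^{1/2}$ and $|\phi_{ij}''|\le CR^{1/4}|\phi_{ij}'|$. Integrating the part with $1-\chi$ by parts, and using $\sum_j\sup|g_j'|\le C|I|$, gives a total of $C|I|^2R^{-1/4}$.

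2. The points where $|\Theta'|\le R^{-1/12}$ contribute at most $C|I|^2(R^{-1/12}+\lambda^{-n})^{\beta_0}$, by Eq. (21).

3. It remains to treat the set where $|\Theta|\le2R^{-1/4}$ and $|\Theta'|>R^{-1/12}$. Cut $[0,1]$ into $O(R^{1/12})$ intervals on which $\Theta'$ varies by at most $\frac12R^{-1/12}$. Each meets the set in measure $O(R^{-1/6})$. The contribution is at most $C|I|^2R^{-1/12}$.

Since $\lambda^{-n}$ is bounded by a constant times a negative power of $R$, the result follows. ∎

#### *Proof of part (c)*

Let $g=\mathcal J\circ T^l$ and $\delta=N^{-2/3}$. For each wave of $F_N$, write
$$\int_{\mathbb R}g\,b\,e(N\psi)=\int_{\mathbb R}\frac1\delta\int_0^\delta\big(g\,b\,e(N\psi)\big)(x+t)\,dt\,dx.$$
Apply Eq. (10) to $b\,e(N\psi)$ at $x$. By Eq. (18), the total error is at most $CKQN^{-1/3}$. By Proposition III.5, the remaining inner average is bounded by
$$C|b(x)|\,(1+N\delta|\psi'(x)|)^{-\beta}\le C\bar a(x)\,N^{-\beta/3}.$$
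Hence $|\int gF_N|\le CKQN^{-\beta/3}$, uniformly in $l$.

In Eq. (19), take $N_0=N$, $K=N^{\beta/6}$ and $p$ as in the proof of (a). By Eq. (17), $Q$ is bounded by a constant times a power of $\log N$. This proves (c) for every $\gamma<\beta/6$. ∎

### E. A Linear Circle Map

We prove part (d) by solving an example exactly. Take
$$T(x)=3x,\qquad\mathbf G_1=1,\qquad\mathbf G_2=-\frac{\sin2\pi x}{2\pi},\qquad\mathcal J=\cos2\pi x+\sin2\pi x,$$
and $N=3^n-1$ with $n\ge2$. The box centred at $x$ is mapped onto the three boxes centred at $3x$ and $3x\pm h$. For $\hat v(q)=h\sum_xv(x)e(-qx)$ and $q\not\equiv0\bmod N$, this gives
$$\widehat{\mathcal Mv}(q)=\frac{\sin(3\pi q/N)}{3\sin(\pi q/N)}\,\hat v(3q),\qquad\widehat{m_1v}(q)=-i\Omega_q\hat v(q),\qquad\Omega_q=N\sin\frac{2\pi q}N.$$

When $\epsilon_2=0$, the fixed vector is $1$ for every small $\epsilon_1$. Its derivative $v$ with respect to $\epsilon_2$ solves
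$$v=e^{\epsilon_1m_1}\mathcal Mv+\int_0^1e^{t\epsilon_1m_1}m_21\,dt,\qquad m_21=\frac{\Omega_1}{2\pi}\cos2\pi x.$$
The frequencies $1,3,\dots,3^{n-1}$ form a cycle modulo $N$, and on this cycle the source term is present only at $q=1$. The product of the multipliers of $\mathcal M$ around the cycle telescopes to
$$\frac{\sin(\pi3^n/N)}{3^n\sin(\pi/N)}=-3^{-n}.$$
With $\sigma_n=\sum_{j=0}^{n-1}\sin(2\pi3^j/N)$, which tends to $\sigma$, we obtain
$$\hat v(1)=\frac{\dfrac{\Omega_1}{4\pi}\displaystyle\int_0^1e^{-it\epsilon_1\Omega_1}\,dt}{1+3^{-n}e^{-i\epsilon_1N\sigma_n}}.\tag{22}$$

For the true system there is no cycle. The Fourier coefficients at $3,9,27,\dots$ have equal moduli and tend to zero, so they vanish. The true coefficient at frequency $1$ is therefore $\frac12\int_0^1e^{-2\pi it\epsilon_1}dt$.

Since $\Omega_1=2\pi+O(N^{-2})$, the numerator in Eq. (22) has the correct Taylor coefficients up to $O(N^{-2})$. Expanding the denominator shows that the error in the coefficient of $\epsilon_1^{k-1}$ is
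$$-\frac{(-i\sigma)^{k-1}}{2(k-1)!}\,N^{k-2}+o(N^{k-2}).$$
Finally, for real $\epsilon_1$ we have $\int\mathcal Jv=S(h)\,(\operatorname{Re}\hat v(1)-\operatorname{Im}\hat v(1))$, and $S(h)=1+O(h^2)$. This proves (d). ∎

The same example works for $x\mapsto3x$ in any dimension, with fields and observable involving only the first coordinate.

## IV. DISCUSSION

We have determined the worst-case power of the resolution in the error of the Markov chain response formulas, for expanding circle maps and transition matrices obtained from a trajectory. The linear coefficient always converges. The quadratic coefficient converges at all resolutions for nonlinear maps, and outside a sparse set of resolutions for every map. From the third order on, refining the boxes can make the prediction arbitrarily wrong. Proposition II.3 removes this defect by widening the stencil, without changing the transition matrix.

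The divergence occurs with exact transition probabilities, so longer sampling cannot cure it. It is caused by aliases that return to low frequency. In the example of Section III E, Eq. (22) has a pole at distance $O(\log N/N)$ from $\epsilon_1=0$, although the quantity it approximates is entire. The radius of convergence of the discrete series can thus shrink to zero while the mixing rate in Proposition II.2 stays uniform.

Several questions remain. For a fixed map with $d\ge2$, we obtain a positive exponent but not $1/2$, because we have no counterpart of the conservation law (16). Optimality is established only for $\eta=\rho$, and we do not know whether the cubic coefficient of a typical nonlinear map diverges at most resolutions. Our estimates also exclude sampling error and use uniform expansion throughout. They do not cover attractors with contracting directions, such as the Lorenz 63 system studied numerically in Ref. [8].

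## REFERENCES

1. D. Ruelle, "Differentiation of SRB states," Commun. Math. Phys. **187**, 227 (1997).
2. V. Baladi, *Positive Transfer Operators and Decay of Correlations* (World Scientific, 2000); "Linear response, or else," arXiv:1408.2937.
3. S. Gouëzel and C. Liverani, "Banach spaces adapted to Anosov systems," Ergodic Theory Dynam. Systems **26**, 189 (2006).
4. S. M. Ulam, *A Collection of Mathematical Problems* (Interscience, 1960).
5. P. J. Schweitzer, "Perturbation theory and finite Markov chains," J. Appl. Probab. **5**, 401 (1968).
6. V. Lucarini, "Response operators for Markov processes in a finite state space: radius of convergence and link to the response theory for Axiom A systems," J. Stat. Phys. **162**, 312 (2016).
7. F. Antown, D. Dragičević and G. Froyland, "Optimal linear responses for Markov chains and stochastically perturbed dynamical systems," J. Stat. Phys. **170**, 1051 (2018).
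8. M. Santos Gutiérrez and V. Lucarini, "Response and sensitivity using Markov chains," J. Stat. Phys. **179**, 1572 (2020).
9. S. Galatolo, V. Lucarini and I. Nisoli, "Ulam approximation for nonautonomous systems: equivariant measures and linear response," arXiv:2606.02889 (2026).
10. W. Bahsoun, S. Galatolo, I. Nisoli and X. Niu, "A rigorous computational approach to linear response," Nonlinearity **31**, 1073 (2018).
11. M. Pollicott and P. Vytnova, "Linear response and periodic points," Nonlinearity **29**, 3047 (2016).
12. C. L. Wormell, "Spectral Galerkin methods for transfer operators in uniformly expanding dynamics," Numer. Math. **142**, 421 (2019).
13. C. Bose and R. Murray, "The exact rate of approximation in Ulam's method," Discrete Contin. Dyn. Syst. **7**, 219 (2001).
14. G. Keller and C. Liverani, "Stability of the spectrum for transfer operators," Ann. Scuola Norm. Sup. Pisa Cl. Sci. **28**, 141 (1999).
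15. F. Faure, "Semiclassical origin of the spectral gap for transfer operators of a partially expanding map," Nonlinearity **24**, 1473 (2011).
16. D. Dolgopyat, "On decay of correlations in Anosov flows," Ann. of Math. **147**, 357 (1998).
17. R. Kaufman, "Continued fractions and Fourier transforms," Mathematika **27**, 262 (1980).
18. T. Jordan and T. Sahlsten, "Fourier transforms of Gibbs measures for the Gauss map," Math. Ann. **364**, 983 (2016); T. Sahlsten and C. Stevens, "Fourier transform and expanding maps on Cantor sets," arXiv:2009.01703.
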